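\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\mathsf{can}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\HM}{\M^H_H}
\newcommand{\HC}{\M^{[H,-]}_{[H,-]}}
\newcommand{\LRa}{$\Leftrightarrow$}
\newcommand{\Ra}{$\Rightarrow$}

\newcounter{blist}
\newenvironment{blist}{\begin{list}{{\rm(\alph{blist})}}{%
\usecounter{blist}\leftmargin2.5em\labelwidth2em\labelsep0.5em
\topsep0.6ex\itemsep0.3ex\parsep0.2ex}}{\end{list}}

\swapnumbers
\newtheorem{thm}{}[section]

\title{Hopf contramodules and the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a bialgebra over a commutative ring $R$. B\"ohm, Brzezi\'nski and
Wisbauer gave ten conditions equivalent to the existence of an antipode for
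$H$. One of them asks that $\Hom_R(H,-)$ be an equivalence from $R$-modules
to {\em Hopf contramodules}. We prove their theorem directly from the
definitions. An antipode trivialises every Hopf contramodule by an explicit
formula. Conversely, evaluation at $1\in H$ recovers the antipode from any
trivialisation of one particular Hopf contramodule. No monadicity theorem,
separability argument or comparison of comodules with contramodules is needed.
In an independent last section, a similar calculation gives the equivalence
between comodules and contramodules of a coseparable coring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is an elementary proof of the characterisations of Hopf
algebras found by B\"ohm, Brzezi\'nski and Wisbauer in \cite[8.11]{BBW}.

A bialgebra $H$ over a commutative ring $R$ gives two endofunctors of the
category $\M_R$ of $R$-modules, $-\ot_RH$ and $\Hom_R(H,-)$, and each of them
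is both a monad and a comonad. The mixed bimodules of the first are the Hopf
modules. Those of the second are the {\em Hopf contramodules}, that is,
$H$-modules with a compatible contramodule structure in the sense of Eilenberg
and Moore \cite{EM}. The theorem in \cite{BBW} says that either functor is an
equivalence onto its mixed bimodules precisely when $H$ has an antipode. It
also expresses this by Galois properties of two corings and by antipodes of
the two functors.

The proof in \cite{BBW} quotes the assertions on Hopf modules from \cite{BW}
and those on Hopf monads from \cite{MW1}. It then passes from Hopf modules to
Hopf contramodules through an isomorphism of corings and the equivalence
between comodules and contramodules of a coseparable coring. The latter
depends on Karoubian closures of Kleisli categories and on separable functors.
The way back to the antipode uses Beck's theorem and Galois bicomodules.
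Another route is provided by the work of Mesablishvili and Wisbauer
\cite[Section 5]{MW1}, \cite[Section 4]{MW2}, \cite[Section 2]{MW3}. Their
Fundamental Theorem for bimonads on Cauchy complete categories applies to both
functors. It is derived from the theory of Galois functors, by which a
comparison functor is an equivalence if and only if a related functor is
Galois and (co)monadic.

We use neither theory. Write a contramodule structure as an integral. If $S$
is an antipode, then $P(m)=\int mS(z)\,dz$ maps a Hopf contramodule $M$ to its
invariants $M^{H}$, and two lines show that
$$
f\mapsto \int f(x)\,dx \qquad\text{and}\qquad m\mapsto [\,y\mapsto P(my)\,]
$$
are inverse maps between $\Hom_R(H,M^H)$ and $M$. Everything else about Hopf
contramodules follows from one observation: a morphism of free contramodules
descends along evaluation at $1$ (see \ref{eval}). This makes $\Hom_R(H,-)$
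fully faithful. It also shows that any trivialisation of a certain Hopf
contramodule $D$ is, up to an isomorphism of $R$-modules, convolution with the
identity map of $H$. So this convolution is bijective, and an antipode exists.

Several ingredients are borrowed. The calculation with $P$ is modelled on
Larson and Sweedler's proof for Hopf modules \cite{LS}, which we repeat in
\ref{Hmod}, and $P$ is the instance for $\Hom_R(H,-)$ of the idempotent used
in \cite[Section 5]{MW1}. The object $D$ is the counterpart of the familiar
Hopf module $H\ot_RH$. For the use of the latter as a test object, and of
identities like those in \ref{ident}, see Saracco \cite{Sar}. The facts in
Section 2 and the tensor half of \ref{Galois} are standard (see \cite{BW}),
and the description of antipodes of the two functors is in \cite{MW1}. We
prove all of these, so that the only outside tools are the Yoneda Lemma and
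the fact that a fully faithful, essentially surjective functor is an
equivalence.

After two remarks on convolution in Section 2, we treat Hopf contramodules and
Hopf modules in Section 3. Section 4 reduces the remaining conditions to
Section 2 and ends with the theorem (see \ref{main}). Section 5 is not needed
for this. It gives a direct proof of the other result announced in the
abstract of \cite{BBW}, on coseparable corings.

\section{Bialgebras and convolution}

Throughout, $R$ is a commutative ring and $(H,\mu,\iota,\Delta,\eps)$ is an
$R$-bialgebra; no flatness or finiteness is assumed. We put $\ot=\ot_R$ and
$[X,Y]=\Hom_R(X,Y)$, and denote identity maps by $I$. Coproducts and right
coactions are written $\Delta(h)=h_1\ot h_2$ and $\varrho(m)=m_0\ot m_1$, with
summation understood.

The module $[H,H]$ is a ring with product $(f*g)(h)=f(h_1)g(h_2)$ and unit
$\iota\eps$. An {\em antipode} is an inverse $S$ of $I$ in this ring, and $H$
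is a {\em Hopf algebra} if it has one.

\begin{thm}\label{conv}{\bf Existence of an antipode.}
The following are equivalent:
\begin{blist}
\item $H$ is a Hopf algebra;
\item $\beta:H\ot H\to H\ot H$, $a\ot b\mapsto ab_1\ot b_2$, is bijective;
\item $\gamma:H\ot H\to H\ot H$, $a\ot b\mapsto a_1\ot a_2b$, is bijective;
\item one of the maps $f\mapsto I*f$, $f\mapsto f*I$ is bijective on $[H,H]$.
\end{blist}
\end{thm}

\begin{proof}
(a)\Ra(b),(c). The inverses send $a\ot b$ to $aS(b_1)\ot b_2$ and to
$a_1\ot S(a_2)b$, respectively.

(b)\Ra(d). The map $\beta$ is left $H$-linear. The left $H$-linear maps
$H\ot H\to H$ are $a\ot b\mapsto af(b)$ with $f\in[H,H]$, and composition with
$\beta$ replaces $f$ by $I*f$.

(c)\Ra(d). Likewise, composing $a\ot b\mapsto f(a)b$ with the right $H$-linear
map $\gamma$ replaces $f$ by $f*I$.

(d)\Ra(a). In the second case choose $S$ with $S*I=\iota\eps$. Then
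$(I*S)*I=\iota\eps*I$, so $I*S=\iota\eps$. The first case is symmetric.
\end{proof}

\begin{thm}\label{ident}{\bf Two identities.}
An antipode $S$ satisfies
$$
S(b_1x)b_2=\eps(b)S(x),\qquad (1\ot h_1)\,\Delta(S(h_2))=S(h)\ot 1 .
$$
\end{thm}

\begin{proof}
We have $S(b_1x)b_2=S(b_1x_1)b_2x_2S(x_3)=\eps(bx_1)S(x_2)=\eps(b)S(x)$, and
\begin{align*}
(1\ot h_1)\,\Delta(S(h_2))&=(S(h_1)h_2\ot h_3)\,\Delta(S(h_4))\\
&=(S(h_1)\ot1)\,\Delta(h_2S(h_3))=S(h)\ot1.\qedhere
\end{align*}
\end{proof}

\section{Hopf contramodules and Hopf modules}

A contramodule structure can be thought of as an operation of integration (see
\cite{Pos2}). We take this as our notation, since it gives names to the
variables.

\begin{thm}\label{def}{\bf Hopf contramodules.} \em
An {\em $H$-contramodule} is an $R$-module $M$ with an $R$-linear map
$[H,M]\to M$, written $f\mapsto\int f(x)\,dx$, such that
\begin{gather}
\int\eps(x)m\,dx=m, \label{C1}\\
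\int\Big(\int F(x,y)\,dy\Big)dx=\int F(x_1,x_2)\,dx, \label{C2}
\end{gather}
for $m\in M$ and bilinear $F:H\times H\to M$. It is a {\em Hopf contramodule}
if it is also a right $H$-module and
\begin{equation}\label{C3}
\Big(\int f(x)\,dx\Big)b=\int f(b_1x)b_2\,dx
\qquad\text{for } f\in[H,M],\ b\in H .
\end{equation}
With the $H$-linear maps that commute with $\int$, these objects form the
category $\HC$ of \cite[8.5]{BBW}.

For $V\in\M_R$, the {\em free} contramodule is $[H,V]$ with
$$
\Big(\int F(x)\,dx\Big)(y)=F(y_1)(y_2),\qquad F\in[H,[H,V]].
$$
Here \eqref{C1} and \eqref{C2} follow from counitality and coassociativity of
$\Delta$. The action $(fb)(y)=f(by)$ makes $[H,V]$ a Hopf contramodule $K(V)$,
since both sides of \eqref{C3}, for the integrand $F$, send $y$ to
$F(b_1y_1)(b_2y_2)$. This defines the functor
$$K=\Hom_R(H,-):\M_R\to\HC .$$
The free contramodule $[H,H]$ has a second action,
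$$(f\triangleleft b)(y)=f(b_1y)b_2 .$$
For it, both sides of \eqref{C3} send $y$ to $F(b_1y_1)(b_2y_2)b_3$. We denote
the resulting Hopf contramodule by $D$.
\end{thm}

\begin{thm}\label{eval}{\bf Evaluation at $1$.}
For each morphism $\theta:[H,V]\to[H,W]$ of free contramodules there is a
unique $R$-linear map $u:V\to W$ such that
$$\theta(f)(1)=u(f(1))\qquad\text{for all } f\in[H,V].$$
If $\theta$ is bijective, then so is $u$.
\end{thm}

\begin{proof}
For $v\in V$ let $\bar v\in[H,V]$ be the map $y\mapsto\eps(y)v$. As
$\bar v(1)=v$, the only candidate is $u(v)=\theta(\bar v)(1)$. Every $f$ equals
$\int\overline{f(x)}\,dx$, so $\Delta(1)=1\ot1$ gives
$$
\theta(f)(1)=\Big(\int\theta\big(\overline{f(x)}\big)\,dx\Big)(1)
=\theta\big(\overline{f(1)}\big)(1)=u(f(1)).
$$
By uniqueness, $\theta\mapsto u$ preserves composites and identities, hence
isomorphisms.
\end{proof}

\begin{thm}\label{Hcon}{\bf Structure of Hopf contramodules.}
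The functor $K$ is fully faithful, and the following are equivalent:
\begin{blist}
\item $H$ is a Hopf algebra;
\item $K$ is an equivalence;
\item $D\cong K(V)$ for some $R$-module $V$.
\end{blist}
\end{thm}

\begin{proof}
Let $\theta:K(V)\to K(W)$ be a morphism, with $u$ as in \ref{eval}. Then
$\theta(f)(y)=\theta(fy)(1)=u(f(y))$. Thus $\theta=K(u)$ for a unique $u$, and
$K$ is fully faithful.

(a)\Ra(b). For a Hopf contramodule $M$ put
$$M^H=\{m\in M\mid mb=\eps(b)m\text{ for all }b\in H\}.$$
The map $\Psi:K(M^H)\to M$, $f\mapsto\int f(x)\,dx$, commutes with $\int$ by
\eqref{C2}. It is $H$-linear, since for $f$ with values in $M^H$ rule
\eqref{C3} reads $\Psi(f)b=\int f(bx)\,dx$. We show that $\Psi$ is bijective.
Put $P(m)=\int mS(z)\,dz$. By \eqref{C3} and \ref{ident},
$$P(m)b=\int mS(b_1z)b_2\,dz=\eps(b)P(m).$$
So $\Phi(m)(y)=P(my)$ defines a map $\Phi:M\to K(M^H)$. By \eqref{C2} and
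\eqref{C1},
\begin{align*}
\Psi\Phi(m)&=\iint myS(z)\,dz\,dy=\int my_1S(y_2)\,dy=m,\\
\Phi\Psi(f)(y)&=\iint f(yS(z)x)\,dx\,dz=\int f(yS(z_1)z_2)\,dz=f(y).
\end{align*}
Hence $K$ is essentially surjective.

(b)\Ra(c) is clear.

(c)\Ra(a). Let $\theta:D\to K(V)$ be an isomorphism. Both sides are free
contramodules, so \ref{eval} provides a bijection $u:H\to V$, and
$$
\theta(f)(y)=\theta(f\triangleleft y)(1)=u\big((f\triangleleft y)(1)\big)
=u\big(f(y_1)y_2\big).
$$
Therefore $f\mapsto f*I=u^{-1}\circ\theta(f)$ is bijective, and \ref{conv}
applies.
\end{proof}

Recall that a {\em Hopf module} is a right $H$-module and right $H$-comodule
$M$ with $\varrho(mb)=m_0b_1\ot m_1b_2$. Their category is $\HM$. For
$V\in\M_R$, the comodule $(V\ot H,I\ot\Delta)$ is a Hopf module $L(V)$ by
$(v\ot h)b=v\ot hb$. The comodule $(H\ot H,I\ot\Delta)$ is also a Hopf module
$D'$ by $(a\ot h)b=ab_1\ot hb_2$. The classical theorem has a parallel proof.

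\begin{thm}\label{Hmod}{\bf Structure of Hopf modules.}
The functor $L=-\ot H:\M_R\to\HM$ is fully faithful, and the following are
equivalent:
\begin{blist}
\item $H$ is a Hopf algebra;
\item $L$ is an equivalence;
\item $D'\cong L(V)$ for some $R$-module $V$.
\end{blist}
\end{thm}

\begin{proof}
For a comodule $M$ put $M^{\mathrm{co}}=\{m\mid\varrho(m)=m\ot1\}$. Applying
$I\ot\eps\ot I$ to this condition shows that
$(V\ot H)^{\mathrm{co}}=V\ot1\cong V$. Thus a colinear map
$\theta:V\ot H\to W\ot H$ restricts to a unique $u:V\to W$ with
$\theta(v\ot1)=u(v)\ot1$, and $u$ is bijective if $\theta$ is. For a morphism
$\theta:L(V)\to L(W)$ we get $\theta(v\ot h)=(u(v)\ot1)h=u(v)\ot h$. So $L$ is
fully faithful.

(a)\Ra(b). For a Hopf module $M$, the map $\Psi:L(M^{\mathrm{co}})\to M$,
$v\ot h\mapsto vh$, is $H$-linear, and it is colinear because
$\varrho(vh)=vh_1\ot h_2$. Put $P(m)=m_0S(m_1)$. By \ref{ident},
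$$\varrho(P(m))=(m_0\ot m_1)\,\Delta(S(m_2))=P(m)\ot1,$$
so $P$ is a map $M\to M^{\mathrm{co}}$. It satisfies $P(m_0)m_1=m$, and
$P(vh)=vh_1S(h_2)=\eps(h)v$ for $v\in M^{\mathrm{co}}$. Hence
$m\mapsto P(m_0)\ot m_1$ is inverse to $\Psi$.

(b)\Ra(c) is clear.

(c)\Ra(a). An isomorphism $\theta:L(V)\to D'$ restricts to a bijection
$u:V\to H$, and $\theta(v\ot h)=(u(v)\ot1)h=\beta(u(v)\ot h)$. So $\beta$ is
bijective, and \ref{conv} applies.
\end{proof}

\section{Galois comodules and Hopf monads}

The other conditions of the theorem concern maps obtained by applying a tensor
or Hom functor to those in \ref{conv}. To see this it suffices to write out
their definitions.

Let $A$ be a ring, $\C$ an $A$-coring, and $N$ a right $\C$-comodule with
$T=\End^\C(N)$. Following \cite[6.1, 6.4]{BBW}, $N$ is {\em $\C$-Galois} if
$$\Hom_A(N,X)\ot_TN\to X\ot_A\C,\qquad f\ot n\mapsto f(n_0)\ot n_1,$$
is bijective for all right $A$-modules $X$. It is
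{\em $\Hom_{A,-}(\C,-)$-Galois} if
$$\Hom_{A,-}(\C,Y)\to\Hom_T(N,N\ot_AY),\qquad
f\mapsto[\,n\mapsto n_0\ot f(n_1)\,],$$
is bijective for all left $A$-modules $Y$. The mirror images of these
conditions define {\em $\C$-Galois} and {\em $\Hom_{-,A}(\C,-)$-Galois} left
comodules.

\begin{thm}\label{Galois}{\bf Corings with a grouplike element.}
Let $g\in\C$ be grouplike, and regard $A$ as a right comodule by $a\mapsto ga$
and as a left comodule by $a\mapsto ag$. Put $T=\{t\in A\mid tg=gt\}$. Each of
the four Galois conditions on $A$ holds if and only if
$$\can:A\ot_TA\to\C,\qquad a\ot b\mapsto agb,$$
is bijective.
\end{thm}

\begin{proof}
By symmetry it suffices to treat the right comodule $A$. Its endomorphisms are
the left multiplications by elements of $T$. So the two maps above become
\begin{align*}
X\ot_TA&\to X\ot_A\C, & x\ot b&\mapsto x\ot gb,\\
\Hom_{A,-}(\C,Y)&\to\Hom_T(A,Y), & f&\mapsto[\,b\mapsto f(gb)\,].
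\end{align*}
These are $X\ot_A\can$ and $\Hom_{A,-}(\can,Y)$. If $\can$ is bijective, so
are they. For the converse take $X=A$ in the first case, and use the Yoneda
Lemma in the second.
\end{proof}

\begin{thm}\label{corings}{\bf The two corings of a bialgebra.} \em
The $H$-corings $\C^r=H\ot^r_RH$ and $\C^l=H\ot^l_RH$ of \cite[8.3]{BBW} are
both $H\ot H$, with the following actions, coproducts and counits of $a\ot b$:
$$
\begin{array}{llll}
\C^r:&d(a\ot b)c=dac_1\ot bc_2,&(a\ot b_1)\ot_H(1\ot b_2),&a\eps(b);\\[1mm]
\C^l:&d(a\ot b)c=d_1a\ot d_2bc,&(a_1\ot1)\ot_H(a_2\ot b),&\eps(a)b.
\end{array}
$$
In both, $g=1\ot1$ is grouplike and gives $H$ its comodule structures. The
equation $tg=gt$ reads $t\ot1=t_1\ot t_2$ in $\C^r$, and $t_1\ot t_2=1\ot t$
in $\C^l$. Applying $\eps\ot I$, respectively $I\ot\eps$, yields $t=\eps(t)1$.
Hence $T=R1$ in both cases, and
$$\can=\beta\ \text{ for }\C^r,\qquad \can=\gamma\ \text{ for }\C^l .$$
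\end{thm}

\begin{thm}\label{monads}{\bf The two bimonads of a bialgebra.} \em
A {\em $\tau$-bimonad} (see \cite{MW1}, \cite[8.9]{BBW}) is a functor $F$ with
a monad structure $(m,i)$, a comonad structure $(d,e)$ and a transformation
$\tau:FF\to FF$ entwining them in both directions, such that $e$ is a monad
morphism, $i$ is a comonad morphism and
$d\circ m=mF\circ FFm\circ F\tau F\circ dFF\circ Fd$. It is a
{\em $\tau$-Hopf monad} if some natural transformation $\sigma:F\to F$
satisfies
\begin{equation}\label{anti}
m\circ\sigma F\circ d=i\circ e=m\circ F\sigma\circ d .
\end{equation}
Let $\tw$ be the twist of $H\ot H$. For $F=-\ot H$, the maps $m,i,d,e,\tau$ are
induced by $\mu,\iota,\Delta,\eps,\tw$. For $F=[H,-]$ they are induced by
$\Delta,\eps,\mu,\iota,\tw$, where $f\in[H,[H,X]]$ is identified with
$a\ot b\mapsto f(a)(b)$; here $\tau$ is denoted by $\overline{\tw}$. In both
cases the $\tau$-bimonad axioms are the images of the bialgebra axioms and of
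the naturality of the twist, so they hold for every $H$.
\end{thm}

We can now prove \cite[8.11]{BBW}, keeping the labels used there.

\begin{thm}\label{main}{\bf Characterisations of Hopf algebras.}
Let $H$ be a bialgebra over a commutative ring $R$. The following are
equivalent:
\begin{blist}
\item $H$ is a Hopf algebra;
\item $\gamma=(I\ot\mu)\circ(\Delta\ot I)$ is bijective;
\item the right (equivalently, left) $\C^r$-comodule $H$ is $\C^r$-Galois;
\item the right (equivalently, left) $\C^l$-comodule $H$ is $\C^l$-Galois;
\item $-\ot H$ is a $\tw$-Hopf monad;
\item $[\Delta,[H,-]]\circ[H,[\mu,-]]$ is an automorphism of $[H,[H,-]]$;
\item $[H,-]$ is a $\overline{\tw}$-Hopf monad;
\item $-\ot H:\M_R\to\HM$ is an equivalence;
\item $[H,-]:\M_R\to\HC$ is an equivalence;
\item $H$ is $\Hom_{-,H}(\C^r,-)$-Galois as a left comodule (equivalently,
$\Hom_{H,-}(\C^r,-)$-Galois as a right comodule);
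\item $H$ is $\Hom_{-,H}(\C^l,-)$-Galois as a left comodule (equivalently,
$\Hom_{H,-}(\C^l,-)$-Galois as a right comodule).
\end{blist}
\end{thm}

\begin{proof}
(a)\LRa(b), (a)\LRa(h) and (a)\LRa(i) are \ref{conv}, \ref{Hmod} and
\ref{Hcon}.

(a)\LRa(c),(d),(j),(k). By \ref{Galois} and \ref{corings}, every version of
(c) and (j) says that $\beta$ is bijective, and every version of (d) and (k)
says that $\gamma$ is. Apply \ref{conv}.

(b)\LRa(f). The transformation in (f) sends $f$ to
$a\ot b\mapsto f(a_1)(a_2b)$, so it is $[\gamma,-]$. Apply the Yoneda Lemma.

(a)\LRa(e). Naturality with respect to the maps $R\to X$ shows that any
$\sigma$ is $-\ot s$ for a unique $s\in[H,H]$. The three terms of \eqref{anti}
are then $-\ot(I*s)$, $-\ot\iota\eps$ and $-\ot(s*I)$. They agree if and only
if $s$ is an antipode.

(a)\LRa(g). By the Yoneda Lemma, any $\sigma$ is $[s,-]$ for a unique
$s\in[H,H]$. The three terms of \eqref{anti} are then $[s*I,-]$,
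$[\iota\eps,-]$ and $[I*s,-]$. Again they agree if and only if $s$ is an
antipode.
\end{proof}

By (h) and (i), the Hopf modules and the Hopf contramodules of a Hopf algebra
form equivalent categories. Thus \cite[8.8(3)]{BBW}, which is a step in the
original proof, becomes a consequence of the theorem.

\section{Coseparable corings}

The integral notation also shortens the proof of \cite[5.8]{BBW}. As in
\cite{BBW}, which builds on Positselski \cite{Pos1}, a contramodule is
exhibited as a retract of a free one. Here the maps are given by formulas, and
no adjoint functor is constructed. The map $\lambda$ below is the action of
$\C$, viewed as a non-unital ring, from \cite{BKW}.

Let $\C$ be an $A$-coring. For a right $A$-module $M$, give $\Hom_A(\C,M)$ the
action $(fa)(x)=f(ax)$. A {\em $\C$-contramodule} is a right $A$-module $M$
with an $A$-linear map $\alpha:\Hom_A(\C,M)\to M$, $f\mapsto\int f(x)\,dx$,
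such that
$$
\int m\eps(x)\,dx=m,\qquad \iint F(x)(y)\,dy\,dx=\int F(x_1)(x_2)\,dx
$$
for $m\in M$ and $F\in\Hom_A(\C,\Hom_A(\C,M))$. Their category is
$\M_{[\C,-]}$. The formula $(\int F(x)\,dx)(c)=F(c_1)(c_2)$ makes contramodules
of $\Hom_A(\C,X)$, for a right $A$-module $X$, and of $G(N)=\Hom^\C(\C,N)$, for
a right comodule $N$. Composition with $I\ot_A\eps$ is an isomorphism
$G(X\ot_A\C)\cong\Hom_A(\C,X)$. The second axiom says that $\alpha$ is a
contramodule morphism.

The coring is {\em coseparable} if there is an $A$-bimodule map
$\delta:\C\ot_A\C\to A$ with
$$\delta(c_1\ot c_2)=\eps(c),\qquad
c_1\delta(c_2\ot x)=\delta(c\ot x_1)x_2 .$$

\begin{thm}\label{cosep}{\bf Comodules and contramodules.}
If $\C$ is coseparable, then $G=\Hom^\C(\C,-):\M^\C\to\M_{[\C,-]}$ is an
equivalence.
\end{thm}

\begin{proof}
For a comodule $N$ put $\lambda(n)(c)=n_0\delta(n_1\ot c)$. The second
identity for $\delta$ makes $\lambda(n)$ colinear, so $\lambda$ is an
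$A$-linear map $N\to G(N)$. The first identity gives $\lambda(n_0)(n_1)=n$. In
particular $N$ is the sum of the images of the maps in $G(N)$, so $G$ is
faithful.

Given a morphism $\theta:G(N)\to G(N')$, put $u(n)=\theta(\lambda(n_0))(n_1)$.
This map is colinear because all values of $\theta$ are. For $\varphi\in G(N)$
we have $\lambda(\varphi(c_1))(c_2)=\varphi(c)$, that is,
$\varphi=\int\lambda\varphi(x)\,dx$. Hence
$$
\theta(\varphi)(c)=\Big(\int\theta\lambda\varphi(x)\,dx\Big)(c)
=\theta\big(\lambda\varphi(c_1)\big)(c_2)=u(\varphi(c)).
$$
So $\theta=G(u)$, and $G$ is full.

For a contramodule $M$, define an $A$-linear map $s:M\to\Hom_A(\C,M)$ by
$s(m)(c)=\int m\delta(c\ot x)\,dx$. Then
$\alpha s(m)=\int m\delta(x_1\ot x_2)\,dx=m$. Moreover $s$ commutes with
$\int$, since
\begin{align*}
s\Big(\int f(y)\,dy\Big)(c)&=\iint f(\delta(c\ot x)y)\,dy\,dx
=\int f(\delta(c\ot x_1)x_2)\,dx\\
&=\int f(c_1)\delta(c_2\ot x)\,dx=s(f(c_1))(c_2).
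\end{align*}
Thus $s\alpha$ is an idempotent endomorphism of
$\Hom_A(\C,M)\cong G(M\ot_A\C)$ with image isomorphic to $M$. As $G$ is fully
faithful, it is $G(p)$ for an idempotent comodule endomorphism $p$. The image
$N$ of $p$ is a direct summand of the comodule $M\ot_A\C$, and $G(N)\cong M$.
\end{proof}

\end{document}
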